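\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\PP}{\operatorname{PP}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bS}{\mathbf S}

\begin{document}

\title{Reflection identities of harmonic sums at arbitrary weight and conformal spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the products of analytically continued harmonic sums that arise in the eigenvalue of the Balitsky-Fadin-Kuraev-Lipatov (BFKL) equation. Their pole decompositions, known as reflection identities, have been tabulated through weight five at zero conformal spin. We prove a closed formula that gives these identities at every weight and every conformal spin, for indices of either sign. Its coefficients are explicit finite combinations of Euler sums. At zero spin the identities, together with the quasi-shuffle relations, generate all polynomial relations between the sums. We then examine the proposal that two conformal spins fix a bilinear combination of harmonic sums. Spins zero and one do so if and only if the weight is at most three, and the number of consecutive spins required grows exponentially with the weight.
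\end{abstract}

\section{Introduction}

The BFKL equation \cite{BFKL} resums the large logarithms of energy in gauge theory amplitudes. Its color-singlet eigenvalue depends on a real variable $\nu$ and on the conformal spin $n=0,1,2,\dots$ through
\begin{equation}
z=\frac{n-1}{2}+i\nu,\qquad \bar z=\frac{n-1}{2}-i\nu .
\end{equation}
In $\mathcal N=4$ SYM the leading (LO) and next-to-leading (NLO) eigenvalues are built of harmonic sums of $z$ and $\bar z$ \cite{KL}. The next order (NNLO) was found at $n=0$ by Gromov, Levkovich-Maslyuk and Sizov \cite{GLS}, at further spins by Caron-Huot and Herranen \cite{CH}, and recently in closed form at odd spin \cite{odd}. At $n=0$ one has $\bar z=-1-z$, and products with poles on both sides of the plane are separated by the reflection identities
\begin{equation}\label{shape}
S_{\ba}(z)\,S_{\bb}(-1-z)=K^{\ba,\bb}+\sum_{\bc\neq\emptyset}\Gamma^{\ba,\bb}_{\bc}S_{\bc}(z)+\sum_{\bc\neq\emptyset}\Gamma^{\bb,\ba}_{\bc}S_{\bc}(-1-z).
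\end{equation}

Prygarin obtained these identities through weight four \cite{P3,P4}. Joubat and Prygarin \cite{JP} listed the $216$ identities of weight five, which they found by fitting an ansatz to pole expansions and checked numerically. In Ref.~\cite{JP2} they derived several identities for $n=1$ by shifting the argument and left the complete set open. Powers of the LO eigenvalue at $n=0$ were treated in Ref.~\cite{JSP}. Two other lines of work are close to ours. Velizhanin \cite{Vel} writes a single harmonic sum as a dispersion series over its poles. Bouillot \cite{Bou1} reduces multitangent functions, which are particular sums of products of nested series at opposite arguments, to derivatives of the cotangent. We know of no earlier formula for the coefficients of Eq.~(\ref{shape}) at general weight.

In this paper we prove such a formula (Theorem~\ref{main}), extend it to all spins (Theorem~\ref{spin}) and show that no identities are missing (Theorem~\ref{complete}). We apply these results to the number of spins needed to restore a function of $z$ and $\bar z$ (Theorem~\ref{restore}). The rest of this section fixes the notation.

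For a word $\ba=(a_1,\dots,a_r)$ of nonzero integers the harmonic sum is \cite{Ver,BK}
\begin{equation}
S_{\ba}(k)=\sum_{k\ge i_1\ge\dots\ge i_r\ge1}\ \prod_{j=1}^r\frac{\sgn(a_j)^{i_j}}{i_j^{|a_j|}},\qquad S_\emptyset=1 .
\end{equation}
Its weight is $|\ba|=\sum_j|a_j|$ and its depth is $\ell(\ba)=r$. We write $\theta(\ba)$ for the number of negative indices. For $\eta=\pm1$ let $S_{\ba}(z,\eta)$ be the analytic continuation from the integers with $(-1)^k=\eta$ \cite{KV}. As in Ref.~\cite{JP}, $S_{\ba}(z)$ means $S_{\ba}(z,+)$. Put
\begin{equation}
\lambda_a(z,\eta)=\eta^{\theta(a)}z^{-|a|},\qquad (\tau f)(z,\eta)=f(z-1,-\eta).
\end{equation}
Then $\lambda_a\lambda_b=\lambda_{a\wedge b}$, where $a\wedge b=\sgn(ab)(|a|+|b|)$.

Our constants are the Euler sums
\begin{equation}
\zeta(d_1,\dots,d_r)=\sum_{k_1>\dots>k_r\ge1}\ \prod_{j=1}^r\frac{\sgn(d_j)^{k_j}}{k_j^{|d_j|}},\qquad \zeta_m=\zeta(m),
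\end{equation}
and the values $S_{\ba}(\infty)$. By the quasi-shuffle relations \cite{Hof}, either sum cut off at $L$ is a polynomial in $S_1(L)$ up to $O(L^{-1}\log^ML)$. Here and below $M$ is some exponent depending on the words involved. A divergent sum is defined as the constant term of this polynomial, which is a rational combination of convergent Euler sums of the same weight. We also use the formal series
\begin{equation}
Z_{\bd}(\epsilon)=\sum_{i_1,\dots,i_r\ge0}\zeta(d_1\oplus i_1,\dots,d_r\oplus i_r)\prod_{j=1}^r\binom{-|d_j|}{i_j}\epsilon^{i_j},
\end{equation}
where $d\oplus i=\sgn(d)(|d|+i)$ and $Z_\emptyset=1$. It is the expansion of $\zeta(\bd)$ with $k_j+\epsilon$ in the denominators.

We need four standard properties of the continued sums. They are derived in Appendix~A for completeness.
\begin{itemize}
\item[(P1)] $S_{\ba}(z,\eta)$ is meromorphic with poles only at negative integers, and $S_{a,\bb}-\tau S_{a,\bb}=\lambda_aS_{\bb}$.
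\item[(P2)] As $|z|\to\infty$ with $\re z$ bounded below, $S_{\ba}(z,\eta)=p_{\ba}(\log z)+O(|z|^{-1}\log^M|z|)$. The polynomial $p_{\ba}$ does not depend on $\eta$.
\item[(P3)] At distance at least $1/4$ from the integers, $S_{\ba}(z,\eta)=O(\log^M(2+|z|))$.
\item[(P4)] The Taylor series at the origin is
\begin{equation}\label{taylor}
S_{a_1,\dots,a_r}(\epsilon,\eta)=\sum_{j=0}^r(-1)^j\,\eta^{\theta(a_1,\dots,a_j)}\,Z_{a_j,\dots,a_1}(\epsilon)\,S_{a_{j+1},\dots,a_r}(\infty).
\end{equation}
\end{itemize}
We use Carlson's theorem in the following form. A function that is holomorphic and polynomially bounded in $\re z\ge0$, and vanishes on an infinite arithmetic progression of positive numbers, is zero.

\section{Motivation: restoring an eigenvalue from fixed spins}\label{motivation}

Regard $z$ and $\bar z$ as independent, and let $\mathcal B_w$ be the complex span of the products $S_{\ba}(z)S_{\bb}(\bar z)$ with $|\ba|+|\bb|\le w$. The LO eigenvalue $\chi=-S_1(z)-S_1(\bar z)$ lies in $\mathcal B_1$, and the NLO eigenvalue lies in $\mathcal B_3$. We say that a set of spins \emph{determines} $\mathcal B_w$ if no nonzero element of $\mathcal B_w$ vanishes on all the corresponding lines $z+\bar z=n-1$.

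Joubat and Prygarin \cite{JP} argued that the NLO eigenvalue can be restored from $n=0$ and $n=1$, and proposed the same procedure at weight five. In Ref.~\cite{JP2} they claimed that any two spins suffice at any order, assuming that the eigenvalue is bilinear in harmonic sums. This assumption has since been shown to fail at NNLO \cite{viol}. The uniqueness of the reconstruction is a separate question, and the following example shows that it fails as well.

Define
\begin{gather}
D_1=S_1(z)-S_1(\bar z),\quad D_2=S_2(z)+S_2(\bar z)+4\zeta_2,\quad D_3=S_3(z)-S_3(\bar z),\nonumber\\
\Omega=4D_1D_3-3D_2^2-D_1^4+2\pi^2\,(D_2-D_1^2).\label{Omega}
\end{gather}
By the quasi-shuffle relations $\Omega\in\mathcal B_4$. Put $u=\pi\cot\pi z$, and put $t=0$ for $n=0$ and $t=1/z$ for $n=1$. The reflection formula for the digamma function and its first two derivatives give, on both lines,
\[
D_1=t-u,\qquad D_2=t^2-u^2,\qquad D_3=t^3-u^3-\pi^2u .
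\]
Hence on both lines
\[
\Omega=(t-u)^2\bigl[4(t^2+tu+u^2)-3(t+u)^2-(t-u)^2\bigr]+\pi^2(t-u)(4u-4u)=0 .
\]
At $\nu=0$, however, $\Omega=-12S_2(z)\,(S_2(z)+2\zeta_2)$, which is negative for every $n\ge2$.

Thus $\chi\Omega$ is a nonzero function of uniform weight five, real and symmetric in $z\leftrightarrow\bar z$, that is invisible at $n=0$ and $n=1$. To decide whether such a function exists at weight three, and how many spins are needed in general, we need the reflection identities in closed form.

\section{Methods and Results}

We treat all products at once with noncommutative generating series, a standard device for nested sums (see e.g.\ Ref.~\cite{Bou1}). The series of products obeys a first-order difference equation. We split it by a Cauchy integral, as in the Wiener-Hopf method, and show that the part with poles on the left obeys the same equation with a rational source. That equation is solved by harmonic sums.

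Take letters $x_a$ and $y_a$ of degree $|a|$, for $a\in\mathbb Z\setminus\{0\}$. Every $x$ commutes with every $y$, and there are no other relations. Write $x_{\ba}=x_{a_1}\cdots x_{a_r}$ and
\[
\bS^x(z,\eta)=\sum_{\ba}S_{\ba}(z,\eta)\,x_{\ba},\qquad X(z,\eta)=\sum_a\lambda_a(z,\eta)\,x_a ,
\]
and define $\bS^y$ and $Y$ likewise. All statements about such series are meant coefficient by coefficient. A prime on a series denotes the exchange $x\leftrightarrow y$. Property (P1) reads
\begin{equation}\label{rec}
\tau\bS^x=(1-X)\,\bS^x .
\end{equation}
Fix $\kappa=\pm1$. The products to be decomposed are the coefficients of
\begin{equation}
P(z,\eta)=\bS^x(z,\eta)\,\bS^y(-1-z,\kappa\eta).
\end{equation}
The tables of Refs.~\cite{P3,P4,JP} correspond to $\eta=\kappa=1$. The other choices cover the odd and mixed continuations.

The formula has three ingredients. The first is purely combinatorial. With $\tilde Y(z,\eta)=Y(-z,-\kappa\eta)$ set
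\begin{equation}\label{Lambda}
\Lambda=1-(1-X)(1-\tilde Y)^{-1}=\sum_c\Lambda_c\lambda_c .
\end{equation}
Explicitly, with $\tilde y_b=(-1)^b(-\kappa)^{\theta(b)}y_b$,
\[
\Lambda_c=\sum_{r\ge0}\ \sum_{b_0\wedge\dots\wedge b_r=c}(x_{b_0}-\tilde y_{b_0})\,\tilde y_{b_1}\cdots\tilde y_{b_r}.
\]
We write $\Lambda_{\bc}=\Lambda_{c_1}\cdots\Lambda_{c_r}$ and $\Lambda_\emptyset=1$. The second ingredient is
\begin{equation}\label{Q}
Q(z,\eta)=\bigl(1-X(z,\eta)\bigr)\,\bS^x(z,\eta)\,\bS^y(-z,-\kappa\eta)=Q_0(z)+\eta\,Q_1(z),
\end{equation}
whose Laurent series at the origin is given by Eq.~(\ref{taylor}). The third is $\mu(z,\eta)=\sum_{m\ge0}\mu_m(\eta)z^m$, where
\begin{equation}\label{mu}
\mu_m(\eta)=\sum_{\bc}\sum_{e=0,1}(-1)^{\ell(\bc)+|\bc|+m+1}\bigl(\eta^{e+\theta(\bc)}-\delta_{m0}\bigr)\,\Lambda_{\bc}\Res_{\epsilon=0}\bigl[Z_{d,\bc}(-\epsilon)\,Q_e(\epsilon)\bigr]
\end{equation}
and $d=(-1)^{e+\theta(\bc)}(m+1)$. The word $\bc$ may be empty. In each degree the sum is finite.

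We combine the three into one Laurent series and read off its polar and constant terms:
\begin{equation}\label{Phi}
\Phi=-Q-(1-\Lambda)\mu=\sum_cR_c\,\lambda_c(z,\eta)+\Phi_0(\eta)+O(z).
\end{equation}
Finally we put
\begin{equation}\label{Gamma}
K=-\Phi_0(-\kappa),\qquad \Gamma_{c_1,\dots,c_r}=\Lambda_{c_1}\cdots\Lambda_{c_{r-1}}R_{c_r},\qquad F=\sum_{\bc\neq\emptyset}\Gamma_{\bc}\,S_{\bc}.
\end{equation}
These definitions involve no recursion and no undetermined coefficients.

\begin{theorem}\label{main}
For all $\eta,\kappa=\pm1$,
\begin{equation}\label{master}
\bS^x(z,\eta)\,\bS^y(-1-z,\kappa\eta)=K+F(z,\eta)+F'(-1-z,\kappa\eta).
\end{equation}
In particular Eq.~(\ref{shape}) holds for all words $\ba,\bb$, with $K^{\ba,\bb}$ and $\Gamma^{\ba,\bb}_{\bc}$ the coefficients of $x_{\ba}y_{\bb}$ in $K$ and $\Gamma_{\bc}$ at $\kappa=1$. If $w=|\ba|+|\bb|$, these numbers are rational combinations of Euler sums of weights $w$ and $w-|\bc|$ respectively, and only $|\bc|\le w$ occurs.
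\end{theorem}

\begin{proof}
Eq.~(\ref{rec}), applied to both factors of $P$, gives
\begin{equation}\label{diffP}
\tau P=Q=(1-\Lambda)P .
\end{equation}
By (P2), as $|s|\to\infty$ in a vertical strip,
\begin{equation}\label{bounds}
P(s,\eta)=O(\log^M|s|),\qquad P(s,-)-P(s,+)=O(|s|^{-1}\log^M|s|).
\end{equation}
Let $\int_{(\rho)}$ denote $\frac1{2\pi i}\int ds$ upward along $\re s=\rho$. For $\re z>-1$ define
\begin{equation}\label{C}
C(z,\eta)=\int_{(\rho)}\left[\frac{P(s,\eta)}{z-s}+\frac{P(s,+)}{s}\right],\qquad -1<\rho<\min(0,\re z).
\end{equation}
By Eq.~(\ref{bounds}) the integral converges absolutely and is independent of $\rho$. It is holomorphic in $z$ and polynomially bounded in $\re z\ge0$. When we move the contours of its two terms separately, we cut both at height $\pm T$ and let $T\to\infty$. The horizontal segments contribute $O(T^{-1}\log^MT)$.

\emph{Step 1: splitting.} Let $-1<\re z<0$. Since $P'(s,\eta)=P(-1-s,\kappa\eta)$, the substitution $s\to-1-s$ gives
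\[
C'(-1-z,\kappa\eta)=\int_{(\rho')}\left[\frac{P(s,\eta)}{s-z}-\frac{P(s,\kappa)}{1+s}\right],\qquad \re z<\rho'<0 .
\]
Cauchy's formula in the strip between $\rho$ and $\rho'$ yields
\begin{equation}\label{split}
P(z,\eta)=K^*+C(z,\eta)+C'(-1-z,\kappa\eta),
\end{equation}
where $K^*=\int_{(-1/2)}[P(s,\kappa)/(1+s)-P(s,+)/s]$ depends on neither $z$ nor $\eta$.

\emph{Step 2: the Taylor series of $C$ is $-\mu$.} Expanding Eq.~(\ref{C}) in $z$, we must show that
\begin{equation}\label{moment}
\mu_m(\eta)=\int_{(-1/2)}\frac{P(s,\eta)-\delta_{m0}P(s,+)}{s^{m+1}} .
\end{equation}
The integral equals the sum of the residues at $s=-1,\dots,-L$ plus the same integral $I_L$ along $\re s=-L-\frac12$. Iterating Eq.~(\ref{diffP}), with $j$ decreasing from left to right, we find
\begin{align*}
P(\epsilon-k,\eta)&=\prod_{k>j\ge1}\bigl(1-\Lambda(\epsilon-j,(-1)^{k-j}\eta)\bigr)\;Q(\epsilon,(-1)^k\eta)\\
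&=\sum_{\bc,e}(-1)^{\ell(\bc)+|\bc|}\bigl((-1)^k\eta\bigr)^{e+\theta(\bc)}\Lambda_{\bc}\,Q_e(\epsilon)\sum_{k>j_1>j_2>\dots\ge1}\ \prod_i\frac{\sgn(c_i)^{j_i}}{(j_i-\epsilon)^{|c_i|}} .
\end{align*}
Multiply by $(\epsilon-k)^{-m-1}$, subtract the value at $\eta=+$ if $m=0$, take the residue and sum over $k$. The result is Eq.~(\ref{mu}). All the Euler sums in $Z_{d,\bc}$ converge, because the terms with $d=1$ have cancelled. It remains to show that $I_L\to0$.

For $m\ge1$ this follows from (P3). For $m=0$ only $\eta=-$ matters. Put $\Delta P(s)=P(s,-)-P(s,+)$. By Eq.~(\ref{diffP}) and (P3), on the shifted contour
\[
\Delta P(s)+\Delta P(s-1)=(\Lambda P)(s,-)-(\Lambda P)(s,+)=O(|s|^{-1}\log^M|s|).
\]
Therefore
\[
I_L+I_{L+1}=\int_{(-L-1/2)}\left[\frac{\Delta P(s)+\Delta P(s-1)}{s}+\frac{\Delta P(s-1)}{s(s-1)}\right]\longrightarrow0 .
\]
The sequence $I_L$ has a limit because the series of residues converges. So the limit is zero.

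\emph{Step 3: the difference equation for $C$.} Let $\re z>\frac12$, and let $\PP$ denote the principal part at the origin. After $s\to s-1$, the first term of $\tau C$ is the integral of $Q(s,\eta)/(z-s)$ along $\re s=\frac12$. Moving this contour to $\re s=-\frac12$ crosses only the pole $s=0$, whose residue is $\PP Q$. With Eq.~(\ref{diffP}) we obtain
\[
(1-\Lambda)C-\tau C=-\PP Q+\int_{(-1/2)}\left[\frac{\Lambda(s,\eta)-\Lambda(z,\eta)}{z-s}P(s,\eta)-\Lambda(z,\eta)\frac{P(s,+)}{s}\right].
\]
Now $(s^{-j}-z^{-j})/(z-s)=\sum_{m=0}^{j-1}z^{m-j}s^{-m-1}$. By Eq.~(\ref{moment}) the integral is $\PP(\Lambda\mu)$, and so
\begin{equation}\label{diffC}
(1-\Lambda)C-\tau C=\PP\Phi=\sum_cR_c\lambda_c .
\end{equation}

\emph{Step 4: $C=F$.} By (P1), $F-\tau F=\Lambda F+\sum_cR_c\lambda_c$, so $F$ also solves Eq.~(\ref{diffC}). Both $F$ and $C$ vanish at $(0,+)$, and $1-\Lambda$ is invertible. By induction they agree at $(k,(-1)^k)$ for every $k\ge0$. Carlson's theorem, applied for each $\eta$, gives $C=F$.

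\emph{Step 5: the constant.} Eq.~(\ref{split}) now holds with $F$ in place of $C$, and so for all $z$. Applying $\tau$ to it gives $Q=K^*+\tau F+F'(-z,-\kappa\eta)$. Since $\mu=-F$ near the origin, Eq.~(\ref{diffC}) gives
\[
\Phi=(1-\Lambda)F-Q=\sum_cR_c\lambda_c-K^*-F'(-z,-\kappa\eta).
\]
Take the constant term at $\eta=-\kappa$. As $F'(0,+)=0$, we get $K^*=K$.

Finally, in each of $\Lambda$, $Q$, $\mu$ and $\Phi$ the coefficient of $x_{\ba}y_{\bb}z^m$ has weight $w+m$, and vanishes if $w+m<0$. This is read off from Eqs.~(\ref{taylor}) and (\ref{Lambda})--(\ref{Phi}), and it proves the statement on weights.
\end{proof}

The weight-zero part of $Q$ is $1-X$, and $\mu$ has none. Hence
\begin{equation}\label{lowest}
R_c=x_c+\text{terms of higher degree},\qquad K=1+\text{terms of higher degree}.
\end{equation}

\paragraph{Examples.}
We take $\kappa=1$. For positive $p$ and $q$, the coefficient of $x_py_q$ in $\Phi$ is $(-z)^{-q}S_p(z)+z^{-p}S_q(-z)+O(z)$. With $w=p+q$ this gives
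\begin{gather*}
S_p(z)S_q(-1-z)=\binom wp\zeta_w+G_{p,q}(z)+G_{q,p}(-1-z),\\
G_{p,q}=(-1)^{q+1}S_{q,p}-\sum_{j=1}^{q-1}(-1)^j\binom{w-j-1}{p-1}\zeta_{w-j}S_j-\sum_{j=1}^{p-1}\binom{w-j-1}{q-1}\zeta_{w-j}S_j .
\end{gather*}

Two further examples can be compared with identities displayed in Ref.~\cite{JP}. For $S_1(z)S_{2,2}(-1-z)$, Eq.~(\ref{mu}) gives $\mu_m=(-1)^mx_1[\zeta_{m+1}+y_2\,\zeta(m+1,2)]+\dots$ for $m\ge1$. The coefficient of $x_1y_2^2$ in $\Phi$ is then
\[
\frac{\zeta_2}{z^3}-\frac{\zeta_3}{z^2}+\frac{\zeta_4+\zeta(2,2)}{z}-\zeta(3,2)-3\zeta_5+O(z).
\]
The terms of argument $z$ in the identity are therefore
\[
S_{2,2,1}-S_{4,1}-\zeta_2S_{2,1}+\zeta_2S_3-\zeta_3S_2+\tfrac7{10}\zeta_2^2S_1,
\]
and the constant is $\zeta(3,2)+3\zeta_5=3\zeta_2\zeta_3-\frac52\zeta_5$.

For $S_1(z)S_{-2}(-1-z)$, the coefficient of $x_1y_{-2}$ in $\Phi+\mu_0$ is $-(1+3\eta)\zeta_2/(2z)-\eta\zeta_3/2+O(z)$. In $\mu_0(-)$ it is $2\zeta(-1,-2)-\zeta_2\ln2=\frac54\zeta_3-3\zeta_2\ln2$. The terms of argument $z$ are $S_{-2,1}-\frac12\zeta_2S_1-\frac32\zeta_2S_{-1}$, and the constant is $\frac34\zeta_3-3\zeta_2\ln2$. Both examples agree with Ref.~\cite{JP}.

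\paragraph{Arbitrary conformal spin.}
As in Ref.~\cite{JP2}, we reach other spins by shifting the second argument. Let $z+\bar z=n-1$ and $\kappa=(-1)^n$. Eq.~(\ref{rec}) gives
\begin{equation}\label{W}
\bS^x(z)\,\bS^y(\bar z)=W_n(z)P(z,+),\qquad W_n(z)=\prod_{n>j\ge0}\bigl(1-Y(j-z,(-1)^{n-1-j})\bigr)^{-1},
\end{equation}
with $j$ decreasing from left to right. The coefficients of $W_n$ are rational functions with poles only at $0,\dots,n-1$.

\begin{theorem}\label{spin}
Let $F_n(z)$ be $W_n(z)F(z,+)$ minus its principal parts at $z=0,\dots,n-1$. On the line $z+\bar z=n-1$,
\begin{equation}
\bS^x(z)\,\bS^y(\bar z)=K+F_n(z)+F_n'(\bar z),
\end{equation}
where $K$ and $F$ are taken at $\kappa=(-1)^n$. The series $F_n$ has poles only at negative integers.
\end{theorem}

\begin{proof}
The last statement holds by construction. The left side has poles only at $z\le-1$ and $z\ge n$. By Eqs.~(\ref{master}) and (\ref{W}), its principal parts at $z\le-1$ are those of $F_n(z)$. By symmetry, those at $z\ge n$ are the principal parts of $F_n'(\bar z)$. So the left side minus $F_n(z)+F_n'(\bar z)$ is entire. By (P3) and the maximum principle it is bounded by a power of $\log(2+|z|)$, so it is constant.

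As $z\to i\infty$ we have $W_n=1+O(1/z)$. By (P2) the left side, $F_n(z)$ and $F_n'(\bar z)$ then differ by $o(1)$ from $P(z,+)$, $F(z,+)$ and $F'(-1-z,\kappa)$ respectively. Eq.~(\ref{master}) shows that the constant is $K$.
\end{proof}

The case $n=1$ is the set of identities left open in Refs.~\cite{JP,JP2}. Its simplest member is
\[
S_1(z)S_1(-z)=2\zeta_2+S_{1,1}(z)-\frac{S_1(z)}{z}+S_{1,1}(-z)+\frac{S_1(-z)}{z}.
\]

\paragraph{Non-linear identities.}
The quasi-shuffle relations reduce any polynomial in harmonic sums of $z$ and $-1-z$ to a bilinear expression. Theorem~\ref{main} reduces that to a linear one, and no further reduction is possible.

\begin{theorem}\label{complete}
For either $\kappa$, the functions $1$, $S_{\bc}(z)$ and $S_{\bc}(-1-z,\kappa)$, with $\bc\neq\emptyset$, are linearly independent over $\mathbb C(z)$. Hence the coefficients in Eq.~(\ref{shape}) are unique, and every polynomial relation over $\mathbb C(z)$ between these functions follows from the quasi-shuffle relations and Theorem~\ref{main}.
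\end{theorem}

\begin{proof}
Write a linear relation as $f(z)=g(-1-z)$, where $f$ and $g$ are combinations of harmonic sums with coefficients rational in the argument. All but finitely many poles of the left side are negative integers. All but finitely many poles of the right side are non-negative integers. So both sides have finitely many poles, and by (P3) they are rational. Harmonic sums of a single argument, including $S_\emptyset$, are independent over $\mathbb C(z)$ (Appendix~B). Thus the relation is trivial.
\end{proof}

\paragraph{The number of spins.}
We can now answer the questions of Section~\ref{motivation}. Let $N(w)$ be the least $N$ such that the spins $0,\dots,N-1$ determine $\mathcal B_w$.

\begin{theorem}\label{restore}
(i) The spins $0$ and $1$ determine $\mathcal B_w$ if and only if $w\le3$.

(ii) Let $w\ge3$. Any finite set $\Sigma$ of spins that determines $\mathcal B_w$ satisfies $\sum_{n\in\Sigma}n>2^{w/2-3}/w$. Moreover
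\begin{equation}\label{Nw}
\frac{2^{w/4}}{2\sqrt w}<N(w)\le3^{\lfloor w/2\rfloor}+3^{\lfloor(w-1)/2\rfloor}.
\end{equation}
\end{theorem}

\begin{proof}
The function $\Omega$ of Eq.~(\ref{Omega}) settles (i) for $w\ge4$. The case $w\le3$ is proved in Appendix~C. By Appendix~B the products $S_{\ba}(z)S_{\bb}(\bar z)$ are linearly independent, which we use below.

For the lower bounds we keep only positive indices. There are $2^{k-1}$ such words of weight $k\ge1$, so the functions $f=\sum f_{\ba,\bb}S_{\ba}(z)S_{\bb}(\bar z)$ of weight at most $w$ form a space of dimension $(w+2)2^{w-1}$. Let $\mathcal V_m$ be the span of $S_{\bc}(z)$ and $S_{\bc}(-1-z)$ over positive words with $|\bc|\le m$. Its dimension is less than $2^{m+1}$. Without negative letters nothing depends on $\eta$, so Eq.~(\ref{master}) produces only positive words. Writing $W_n=\sum_{\bu}W_{n,\bu}\,y_{\bu}$, we get from Eq.~(\ref{W})
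\[
f(z,n-1-z)=\sum_{\bu}W_{n,\bu}(z)f^{\bu}(z),\qquad f^{\bu}=\sum_{\ba,\bv}f_{\ba,\bu\bv}\,S_{\ba}(z)S_{\bv}(-1-z)\in\mathcal V_{w-|\bu|}.
\]
The functions $f^{\bu}$ do not depend on $n$.

Put $J=\lfloor(w-3)/2\rfloor$ and require $f^{\bu}=0$ for all $|\bu|\le J$. The number of linear conditions is less than
\[
2^{w+1}+\sum_{k=1}^J2^{k-1}2^{w-k+1}=(J+2)2^w\le(w+1)2^{w-1}.
\]
So a subspace of dimension greater than $2^{w-1}$ remains. For $0<|\bu|\le w$ the function $W_{n,\bu}$ is a combination of the $nw$ fractions $(z-j)^{-i}$ with $0\le j<n$ and $1\le i\le w$. On the remaining subspace, vanishing at spin $n$ therefore imposes at most $nw\,2^{w-J}$ conditions. A determining set must satisfy
\[
\sum_{n\in\Sigma}n>\frac{2^{J-1}}{w}\ge\frac{2^{w/2-3}}{w}.
\]
Taking $\Sigma=\{0,\dots,N-1\}$ gives the lower bound in Eq.~(\ref{Nw}).

For the upper bound we allow both signs, and let $N$ be the right side of Eq.~(\ref{Nw}). There are $3^m$ words of weight at most $m$. Every product in $\mathcal B_w$ has $|\ba|\le\lfloor w/2\rfloor$ or $|\bb|\le\lfloor(w-1)/2\rfloor$. So a nonzero $f\in\mathcal B_w$ can be written as $\sum_{i=1}^rf_i(z)g_i(\bar z)$ with $r\le N$, where $f_i\neq0$ and the $g_i$ are linearly independent combinations of harmonic sums.

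If $f$ vanishes at the spins $0,\dots,N-1$, then $\sum_if_i(-1-s)g_i(s+n)=0$ for $0\le n<r$. The determinant $\det[g_i(s+n)]$ then vanishes identically. By Casorati's criterion, $\sum_i\pi_ig_i=0$ for some meromorphic $\pi_i$ of period one, not all zero. Choose $s_0>0$ where the $\pi_i$ are finite and not all zero. The function $\sum_i\pi_i(s_0)g_i$ vanishes at $s_0,s_0+1,\dots$, so it is zero by Carlson's theorem. This contradicts the independence of the $g_i$.
\end{proof}

\section{Discussion and Conclusions}

Eq.~(\ref{master}) replaces the tables of reflection identities by one proved formula. It holds at every weight and for both analytic continuations, and Theorem~\ref{spin} carries it to every conformal spin. It also explains the pattern of the tables. The outer indices of a sum on the right side enter only through the integer polynomials $\Lambda_c$, while all transcendental numbers are attached to the innermost index through $R_c$. The constants come out as Euler sums. Reducing them to a minimal set is a separate problem, which we do not address.

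For the BFKL eigenvalue, Theorem~\ref{restore} proves that the reconstruction from $n=0,1$ proposed in Ref.~\cite{JP} is unique at NLO. It also shows that weight three is the last weight where this is so, and that no fixed finite set of spins works at all weights. These statements concern the full space $\mathcal B_w$. Additional physical constraints can reduce the number of spins needed. They are independent of the finding of Ref.~\cite{viol} that the actual NNLO eigenvalue is not bilinear.

The bases $2^{1/4}$ and $3^{1/2}$ of the two exponentials in Eq.~(\ref{Nw}) differ, and the exact growth rate of $N(w)$ remains open.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

\subsection*{A. Properties (P1)--(P4)}

We use induction on the depth. Suppose $S_{\bb}$ satisfies (P1) and (P2) with polynomial $p$, and let $q$ be an antiderivative of $p$. Put $g=q(\log(z+1))$ if $a=1$, put $g=\eta\,p(\log(z+1))/(2z+2)$ if $a=-1$, and put $g=0$ otherwise. Then $h=\lambda_aS_{\bb}-g+\tau g$ is $O(|z|^{-2}\log^M|z|)$ at infinity in the right half-plane. For $\re z>-1$ define
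\[
S_{a,\bb}(z,\eta)=\text{const}+g(z,\eta)-\sum_{k\ge1}h(z+k,(-1)^k\eta),
\]
with the constant fixed by $S_{a,\bb}(0,+)=0$. This function satisfies the recursion in (P1), so it takes the required values at the integers. The series is $O(|z|^{-1}\log^M|z|)$, which gives (P2) for $\re z\ge0$. The recursion extends (P1) and (P2) to the left. By Carlson's theorem this is the usual continuation.

For (P3), iterate Eq.~(\ref{rec}) $k$ times starting from $0\le\re z<1$. At distance at least $1/4$ from the integers, $\sum_{0\le j<k}|z-j|^{-1}=O(\log(2+k))$. So each coefficient of the product of the factors $1-X$ is bounded by a power of $\log(2+k)$.

For (P4), Eq.~(\ref{rec}) gives
\[
\bS^x(\epsilon,\eta)=\bigl(1-X(\epsilon+1,-\eta)\bigr)\cdots\bigl(1-X(\epsilon+L,(-1)^L\eta)\bigr)\,\bS^x(\epsilon+L,(-1)^L\eta).
\]
By (P2), replacing the last factor by the series of ordinary harmonic sums at $L$ causes an error $O(L^{-1}\log^ML)$, uniformly in $|\epsilon|\le\frac12$. The coefficient of $x_{\ba}$ is then the right side of Eq.~(\ref{taylor}) with all sums cut off at $L$. Each Taylor coefficient is a polynomial in $S_1(L)$ up to $o(1)$, and it has a limit. The limit is therefore the constant term of the polynomial.

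\subsection*{B. Independence of sums of one argument}

For either fixed $\eta$, the functions $S_{\bc}(z,\eta)$ are linearly independent over $\mathbb C(z)$. This fact is known, see Ablinger and Schneider \cite{AS}, and Bouillot \cite{Bou2} for positive indices. We recall the standard argument.

Allow coefficients $f_{\bc}(z,\eta)$ that are rational in $z$ for each $\eta$. A relation at one value of $\eta$ becomes a relation for both after multiplication by $(1\pm\eta)/2$. Among nontrivial relations $\sum f_{\bc}S_{\bc}=0$, choose one whose largest depth $r\ge1$ is minimal and which has the fewest terms of depth $r$. Fix one such term $(c_0,\bd)$. Rescale so that its coefficient is $(1\pm\eta)/2$, and add the image of the relation under $\tau$. Now $f_{c_0,\bd}=1$, and no new term of depth $r$ has appeared.

Applying $1-\tau$ removes this term, so it yields the trivial relation. Hence all coefficients of depth $r$ are $\tau$-invariant, and so constant. The coefficient of $S_{\bd}$ gives
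\[
f_{\bd}-\tau f_{\bd}+\sum_cf_{c,\bd}\,\lambda_c=0 .
\]
For $j\ge1$, consider the sum over $k\in\mathbb Z$ of the coefficients of $(z-k)^{-j}$ in $f(z,\pm(-1)^k)$. This functional of $f$ is $\tau$-invariant. Applying it gives $f_{j,\bd}\pm f_{-j,\bd}=0$ for both signs and all $j$, contrary to $f_{c_0,\bd}=1$.

\subsection*{C. Spins zero and one at weight three}

Suppose that a nonzero $f\in\mathcal B_3$ vanishes at $n=0$ and $n=1$. Regard $f$ as the linear functional $x_{\ba}y_{\bb}\mapsto f_{\ba,\bb}$, and let $f_{\rm top}$ be its part of highest weight. We work modulo terms of degree greater than three.

\paragraph{Reduction to an algebraic problem.}
Fix $n\in\{0,1\}$ and $\kappa=(-1)^n$. By Eqs.~(\ref{master}) and (\ref{W}) and Theorem~\ref{complete}, $f$ annihilates $W_n(z)K$, $W_n(z)\Gamma_{\bc}$ and $W_n(z)\Gamma'_{\bc}$. For these two spins the coefficient of $z^{-j}$ in $W_n$ is homogeneous of degree $j$. By Eq.~(\ref{lowest}), $f_{\rm top}$ therefore annihilates $W_n(z)\mathcal W$, where $\mathcal W$ is spanned by $1$ and all $\Lambda_{\bc}x_a$ and $\Lambda'_{\bc}y_a$.

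Let $\mathcal L$ be the unital algebra generated by the $\Lambda_c$. Eq.~(\ref{Lambda}) gives
\[
1-\Lambda'(-z,-\kappa\eta)=\bigl(1-\Lambda(z,\eta)\bigr)^{-1},\qquad \Lambda=X-\tilde Y+\Lambda\tilde Y .
\]
The first equation shows that the $\Lambda'_c$ also generate $\mathcal L$. The second then shows that $\mathcal L\subset\mathcal W$. Thus $\mathcal W$ contains $\mathcal L$ and every $\mathcal Ly_a$.

Let $\mathfrak g$ be the free Lie algebra on generators $p_{k,\pm}$ of degree $k$. Let $\sigma$ be the automorphism that exchanges the signs, and put $\gamma_\eta(t)=\exp\sum_kt^kp_{k,\eta}$. The equations
\[
\bigl(1-X(z,\eta)\bigr)^{-1}=\gamma_\eta(1/z)\otimes1,\qquad 1-Y(-z,-\eta)=1\otimes\gamma_\eta(1/z)
\]
are triangular changes of free generators. They identify the $x$-algebra and the $y$-algebra with two copies of the enveloping algebra of $\mathfrak g$.

Taking the logarithm of $(1-\Lambda)^{-1}$, we see that $\mathcal L$ contains $p_{k,\eta}\otimes1+1\otimes p_{k,\kappa\eta}$. Hence it contains $g\otimes\sigma^n(g)$ for every $g\in\exp\mathfrak g$. Also $1\otimes\gamma_\pm(t)$ is a combination of $1$ and the $y_a$, while $W_0=1$ and $W_1=1\otimes\gamma_-(1/z)^{-1}$. So the function $H(g,h)=f_{\rm top}(g\otimes h)$ satisfies
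\begin{align}
H\bigl(g,\;g\,\gamma_\pm(t)\bigr)&=0,\label{I}\\
H\bigl(g,\;\gamma_-(s)^{-1}\sigma(g)\,\gamma_\pm(t)\bigr)&=0\label{II}
\end{align}
for all $g$, $s$ and $t$. It is a weighted homogeneous polynomial in $u=\log g$ and $v=\log h$. It is nonzero, because exponentials span the truncated enveloping algebra. Multiplying by a power of a coordinate of degree one, we may assume that its degree is three.

\paragraph{Solution of the algebraic problem.}
Let $u_k$ and $v_k$ be the components of degree $k$, and put $e_\pm=p_{1,\pm}$. Then
\[
H=\phi(v_3)+\psi(u_3)+A(u_1,v_1;u_2)+B(u_1,v_1;v_2)+E(u_1,v_1).
\]
Here $\phi$ and $\psi$ are linear and $E$ is cubic. The forms $A$ and $B$ are linear in the pair $(u_1,v_1)$ and in their last argument.

The dependence of Eqs.~(\ref{I}) and (\ref{II}) on $u_3$ gives $\psi=-\phi=-\phi\circ\sigma$. By the Baker-Campbell-Hausdorff formula, the terms of Eq.~(\ref{II}) linear in $u_2$ give
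\begin{equation}\label{u2}
\tfrac12\phi\bigl([\sigma u_2,\;te_\pm+se_-]\bigr)+A(u_1,v_1;u_2)+B(u_1,v_1;\sigma u_2)=0,
\end{equation}
where $v_1=\sigma u_1+te_\pm-se_-$. Take the lower sign and $s=t$. Then only the first term depends on $t$, so $\phi([\mathfrak g_2,e_-])=0$. By $\sigma$-invariance, $\phi$ vanishes on all commutators.

With the upper sign, $(u_1,v_1)$ is arbitrary in Eq.~(\ref{u2}), so $A(\cdot\,;u_2)=-B(\cdot\,;\sigma u_2)$. In the same way Eq.~(\ref{I}) gives $A+B=0$ on the two hyperplanes $v_1-u_1\in\mathbb Ce_\pm$, and so everywhere. Thus $B$ is $\sigma$-invariant in its last argument. In particular it vanishes on $[e_+,e_-]$.

Let $\delta_k$ be the sum of the coefficients of $p_{k,+}$ and $p_{k,-}$ in $v-u$, taken modulo commutators. We have shown that
\[
H=\alpha\,\delta_3+l(u_1,v_1)\,\delta_2+E(u_1,v_1)
\]
with $\alpha$ constant and $l$ linear. In Eq.~(\ref{I}) we have $\delta_k=t^k$, and in Eq.~(\ref{II}) we have $\delta_k=t^k-s^k$.

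Write $v_1-\sigma u_1=\xi_+e_++\xi_-e_-$. In Eq.~(\ref{II}) with the lower sign, $\xi_+=0$ and $\xi_-=t-s$, so
\[
\delta_2=\xi_-(t+s),\qquad \delta_3=\tfrac14\xi_-\bigl(3(t+s)^2+\xi_-^2\bigr).
\]
Varying $t+s$ gives $\alpha=0$ and $l=\beta\xi_+$ for a constant $\beta$. With the upper sign, $\xi_+=t$ and $\xi_-=-s$. This fixes $E$ and leaves
\[
H=\beta\,\xi_+\bigl(\delta_2-\xi_+^2+\xi_-^2\bigr).
\]
Finally take the upper sign in Eq.~(\ref{I}), with $u_1=e_+$. Then $\xi_+=1+t$ and $\xi_-=-1$, so $H=-2\beta t(1+t)$. Hence $\beta=0$ and $H=0$, a contradiction. This completes the proof of Theorem~\ref{restore}.

\end{document}
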